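\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Resolution into traveling waves for scalar lattice differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a resolution theorem for scalar, spatially periodic lattice differential equations with cooperative nearest neighbor coupling. For a generic such equation, every solution which is close to two ordered or equal stable states at spatial infinity converges uniformly to the sum of finitely many outgoing traveling waves and one stationary solution. The convergence is exponential when the speeds are distinct. Thus the exit scenario of Hoffman and Wright describes the end of every interaction, however strong. The data need not be small, monotone or of one sign, and no decay rate is imposed. We assume no gradient structure, and nothing about the existence or the spectrum of traveling waves. For the discrete Nagumo equation we classify the behavior of all localized data at all parameter values. The proof rests on the fact that a nodal domain which has become small far from the waves can never return to them.
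\end{abstract}

\section{Introduction}
\subsection{The system, hypotheses and main results}

Hoffman and Wright \cite{HW} showed that the sums of two distant, separating, stable lattice waves form a local attractor, the exit manifold. Their theorem describes a solution once its strong interactions are over. It leaves open whether these interactions ever end, and what else they can leave behind. We answer both questions for the equation
\begin{equation}\label{eq:LDE}
\dot u_j=F_j(u_{j-1},u_j,u_{j+1}),\qquad u\in\ell^\infty(\Z,\R),\qquad F_{j+P}=F_j .
\end{equation}
Here $P\ge1$, and $\|\cdot\|$ will denote the supremum norm.

A \emph{state} is a $P$-periodic stationary solution $p$. Let $\lambda(p)$ be the Perron--Frobenius eigenvalue of the linearization at $p$ on $P$-periodic sequences, and call $p$ \emph{stable} if $\lambda(p)<0$. A sequence $v$ has \emph{ends} $(\alpha,\beta)$ if $v_j-\alpha_j\to0$ as $j\to-\infty$ and $v_j-\beta_j\to0$ as $j\to\infty$. A \emph{standing wave} is a stationary solution whose ends are stable states; it may itself be a stable state. A \emph{traveling wave} with speed $c\ne0$ is a nonstationary entire solution $\phi$ whose ends are stable states and which satisfies
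\[
\phi_{j+P}(t+P/c)=\phi_j(t).
\]
For $P=1$ this says that $\phi_j(t)$ is a function of $j-ct$. Waves may be fronts or pulses, and they need not be monotone.

\medskip\noindent\textbf{Hypotheses}
\begin{itemize}
\item \textbf{(H0)} (cooperation and dissipation) $F_j\in C^1(\R^3)$, $\partial_1F_j>0$, $\partial_3F_j>0$, and $sF_j(s,s,s)<0$ for large $|s|$.
\item \textbf{(H1)} (nondegenerate states) $\lambda(p)\neq0$ for every state $p$.
\item \textbf{(H2)} (nondegenerate standing waves) The linearization at a standing wave has no nonzero bounded null vector.
\end{itemize}
For $P=1$, (H1) says that the zeros of $F(s,s,s)$ are simple. Both (H1) and (H2) are generic; see Proposition~\ref{prop:generic}.

A solution $u$ is \emph{admissible} if there are stable states $\alpha^\pm$, with $\alpha^-\le\alpha^+$ or $\alpha^-\ge\alpha^+$, such that
\[
\lim_{t\to\infty}\ \limsup_{j\to\pm\infty}|u_j(t)-\alpha^\pm_j|=0 .
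\]
This holds whenever $u_j(0)$ is sufficiently close to $\alpha_j^\pm$ for large $\pm j$. The ordering is automatic if $P=1$.

Given traveling waves $\phi^i$ with speeds $c_i$ and phases $\gamma_i(t)$, let $p^i$ be the right end of $\phi^i$ if $c_i<0$ and its left end if $c_i>0$. Put
\[
\Sigma^\pm(t)=\sum_{\pm c_i>0}\big(\phi^i(t+\gamma_i(t))-p^i\big).
\]

\begin{theorem}\label{thm:main}
Assume (H0) and (H1), and let $u$ be admissible. There are $n\ge0$ traveling waves $\phi^1,\dots,\phi^n$ with speeds $c_1\le\dots\le c_n$, $C^1$ phases with $\dot\gamma_i\to0$, and stable states $\omega^\pm$ with the following properties. Consecutive positions $c_i(t+\gamma_i(t))$ diverge from one another, consecutive waves moving in the same direction have matching ends, and:
\begin{enumerate}
\item[(i)] For every $\eps>0$, \ $\sup_{\pm j\ge\eps t}|u_j(t)-\omega_j^\pm-\Sigma_j^\pm(t)|\to0$ as $t\to\infty$.
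\item[(ii)] If (H2) holds, there is a standing wave $A$ with ends $(\omega^-,\omega^+)$ such that
\begin{equation}\label{eq:res}
\|u(t)-\Sigma^-(t)-A-\Sigma^+(t)\|\to0\qquad\text{as }t\to\infty .
\end{equation}
\item[(iii)] If in addition the speeds are distinct, the $\gamma_i$ can be taken constant and the convergence in \eqref{eq:res} is exponential.
\end{enumerate}
\end{theorem}

Letting the phases in \eqref{eq:res} vary gives an $n$-dimensional analogue of the exit manifold of \cite{HW}. The theorem says that these manifolds are asymptotically complete: every admissible solution tends to one of them.

For the basic example no genericity is needed. Write $(\Delta u)_j=u_{j-1}-2u_j+u_{j+1}$.

\begin{theorem}\label{thm:nagumo}
Let $d>0$ and $0<a<1$, and let $u$ solve
\begin{equation}\label{eq:nagumo}
\dot u=d\Delta u+u(1-u)(u-a)
\end{equation}
with $u(0)\in\ell^\infty$ and $\limsup_{|j|\to\infty}u_j(0)<a$. Then either $u(t)$ converges in $\ell^\infty$ to a single stationary solution with ends $(0,0)$, or it converges exponentially in $\ell^\infty$ to a pair of diverging monotone fronts which enclose the state $1$.
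\end{theorem}

\begin{remark}
For parabolic equations on the line, results of this type begin with Fife and McLeod \cite{FM,Fife}. Convergence to terraces of fronts is known for step-like or front-like data \cite{DGM,GM,Pol} (see also \cite{GR}) and for nonnegative localized data \cite{DM,MP}. Quasiconvergence for data with limits at infinity is studied in \cite{PP}. The closest result is Risler's resolution theorem \cite{Ris} for generic gradient systems $u_t=u_{xx}-\nabla V(u)$, from which we take the condition at infinity. His proof uses the energy in moving frames, while \cite{MP,Pol,PP} use the integrable phase plane of the stationary equation. A lattice has neither, and its stationary solutions can be spatially chaotic \cite{Kee,HSV}. The global lattice results known to us concern convergence to one monotone front \cite{Zin91,MZ,CGW}; the theory in \cite{CMS,HW} is local. Conclusion (ii) is also stronger than its continuum counterpart, in which the central part consists of several profiles that drift apart.
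\end{remark}

\begin{remark}
Under (H0) and (H1) alone we do not determine the solution in the region $|j|=o(t)$. Hypothesis (H2) fails, for instance, for the continua of standing fronts in \cite{HPS}. Our method does not cover systems or longer range coupling, both of which are allowed in \cite{HW}.
\end{remark}

Section~\ref{sec:strategy} outlines the proof and Section~\ref{sec:examples} gives examples. Section~\ref{sec:linear} collects facts about sign changes. Sections~\ref{sec:decomp}--\ref{sec:gap} decompose the solution and control its nodal domains. Sections~\ref{sec:moving} and~\ref{sec:standing} treat its moving and standing parts, and Sections~\ref{sec:proof} and~\ref{sec:further} complete the proofs.

\subsection{General strategy}\label{sec:strategy}

At large times $u$ consists of finitely many interfaces separated by stable plateaus. We measure their speeds by means of
\[
w^\tau_j(t)=u_{j+P}(t+\tau)-u_j(t).
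\]
In the tail of an interface, the sign of $w^\tau$ tells us whether the interface is faster or slower than $P/\tau$. It is a familiar principle that a finite zero number forces limiting solutions to have simple zeros \cite{DM,DGM,PP}; for infinite chains see also \cite{Sli}. Here $w^\tau$ may change sign infinitely often. However, for all but countably many $\tau$ it cannot be small near an interface. A small nodal domain is therefore confined to the plateaus, where it keeps decaying, and only finitely many nodal domains matter.

It follows that, for as long as a gap between interfaces stays wide, the signs of $w^\tau$ at its two edges can change only once, from equal to opposite. This gives the outermost interface a speed. If the speed is nonzero we split off a traveling wave and repeat. What remains is a core of width $o(t)$, in which waves might still bounce between pinned walls and slowly push them apart. Applying the same one-way rule with $\tau>0$ and with $\tau<0$ rules out such bouncing. A Morse index argument then shows that the core converges.

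\subsection{Examples}\label{sec:examples}

The theorem applies to $\dot u=d\Delta u+f(u)$ with multistable $f$, which is the setting of front stacking in \cite{HW}. It also allows quasilinear or biased coupling with no translation invariant energy, and the nearest neighbor case of the periodic media in \cite{CGW}.

The phase transition model $\dot u=-d\Delta u+f(u)$ of \cite{VV} is not cooperative. However $v_j=(-1)^ju_j$ solves
\[
\dot v_j=d(v_{j-1}+2v_j+v_{j+1})+(-1)^jf((-1)^jv_j),
\]
which satisfies (H0) with $P=2$ when $f(s)/s\to-\infty$ as $|s|\to\infty$.

\begin{proposition}\label{prop:generic}
Let $F\in C^2$ satisfy (H0), with $sF_j(s,s,s)<0$ for $|s|\ge M-1$. Then $F+G$ satisfies (H0)--(H2) for a residual set of small $P$-periodic $G\in C^2$ supported in $[-M,M]^3$. The same holds within the class $d\Delta u+(f+g)(u)$, with $g\in C^2$ supported in $[-M,M]$.
\end{proposition}

\section{Sign changes for linear equations}\label{sec:linear}

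Differences and time derivatives of bounded solutions of \eqref{eq:LDE} solve equations
\begin{equation}\label{eq:lin}
\dot w_j=a_j^-(t)w_{j-1}+a^0_j(t)w_j+a^+_j(t)w_{j+1},\qquad a_j^\pm\ge K^{-1},\quad a_j^-+|a_j^0|+a_j^+\le K,
\end{equation}
with continuous coefficients. Solutions take values in $\ell^\infty$. Fix $\mu\in(0,K)$, and call a site \emph{damped} at time $t$ if $\varrho_j:=a_j^-+a_j^0+a_j^+\le-\mu$.

We extend sequences to functions $w(x,t)$ by linear interpolation. A \emph{nodal interval} is a component of $\{x:w(x,t)\ne0\}$. The \emph{word} of a sequence is the list of signs of its nonzero entries, with consecutive repetitions deleted, and $z$ is its number of sign changes. The \emph{$\eps$-word} and $z_\eps$ are defined in the same way from the entries with $|w_j|\ge\eps$. A sequence is \emph{regular} if $w_j=0$ implies $w_{j-1}w_{j+1}<0$. A solution is regular if it is so at all times.

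\begin{lemma}\label{lem:nodal}
Let $w$ solve \eqref{eq:lin} on $[s,t]$. Let $D$ be a \emph{nodal domain}, that is, a component of $\{w\ne0\}$ in $\R\times[s,t]$. Let $m(t')$ be the supremum of $|w|$ on its slice at time $t'$, or zero if the slice is empty.
\begin{enumerate}
\item[(a)] For $t_1<t_2$ we have $m(t_2)\le m(t_1)e^{-\mu(t_2-t_1)+(K+\mu)\theta}$, where $\theta$ is the measure of the set of times in $[t_1,t_2]$ at which the slice contains an undamped site.
\item[(b)] If $w(t)$ alternates in sign at $j_0<\dots<j_k$, the nodal domains of these points are distinct and reach time $s$. Any points chosen in them at time $s$ lie in the same order.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=|w|1_D$; each $v_j$ is Lipschitz. A neighbor of a site in $D$ lies in $D$, vanishes, or has the opposite sign. Hence $\dot v_j+Kv_j\le(K+\varrho_j)m$ in $D$, while the left side vanishes almost everywhere outside $D$. Integrating, taking the supremum in $j$ and applying Gronwall's inequality gives (a). In particular each point of $D$ is joined to time $s$ by a path in $D$. Paths of opposite signs cannot cross, which gives (b).
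\end{proof}

Thus a finite word can only lose letters, and $z$ is nonincreasing. Applying (a) to negative domains and letting $s\to-\infty$ gives the \emph{tail principle}: if $Y$ is continuous on $(-\infty,t]$, $w\ge0$ on its graph, all sites to the left of the graph are damped, and $\|w(s)\|=O(|s|)$ as $s\to-\infty$, then $w\ge0$ to the left of the graph. The same holds on the right.

\begin{lemma}\label{lem:bound}
Let $w$ be a bounded solution for $t\le0$. If at each time at most $n$ nodal intervals contain an undamped site, then $z(w(0))\le n(K+\mu)/\mu$.
\end{lemma}

\begin{proof}
Take $k+1$ alternating entries at time $0$ and their nodal domains in $\R\times[-T,0]$. By Lemma~\ref{lem:nodal}, each contains an undamped site for a time at least $\mu T/(K+\mu)-O(1)$. These times add up to at most $nT$. Let $T\to\infty$.
\end{proof}

We use \emph{Smillie's lemma} \cite{Smi,Smith} in the following form. Suppose that $w_{j_1},\dots,w_{j_2}$ are $C^1$, satisfy \eqref{eq:lin} at the interior sites, and that $w_{j_1}w_{j_2}\ne0$ on a time interval. Then $w$ is regular on $[j_1,j_2]$ except at isolated times. Its number of sign changes there is nonincreasing, and drops across each exceptional time. (The nonvanishing end components can be made part of a closed tridiagonal system by a suitable choice of their diagonal coefficients.)

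\begin{lemma}\label{lem:drop}
Let $W\ne0$ be a solution with $z(W(t))$ bounded near $t_0$. Then $W(t_0)$ does not vanish on a half-line. Suppose that $W(t_0)$ is irregular, and that solutions $w^n$ of equations \eqref{eq:lin} converge locally uniformly to $W$. Then for large $n$ the solution $w^n$ is not regular. Moreover, for small $h$, then small $\eps$, then large $n$,
\[
z_\eps(w^n(t_0+h))+1\le z_{\eps'}(w^n(t_0-h)),\qquad \eps'=\tfrac12\eps e^{-2Kh}.
\]
In particular $z(W)$ drops across $t_0$.
\end{lemma}

\begin{proof}
By uniqueness $W(t_0)\ne0$. If $W_j(t_0)$ were its last nonzero entry, Picard iteration would give $W_{j+k}(t)=(C_k+o(1))(t-t_0)^kW_j(t_0)$ with $C_k>0$. Then $z$ would be unbounded as $t\uparrow t_0$. The same applies on the left.

An irregular site therefore lies in a window $[j_1,j_2]$ whose end entries do not vanish for $|t-t_0|\le h$. For small $h$, both $W(t_0\pm h)$ are regular on the window, and the later one has fewer sign changes there. This persists for $w^n$, which therefore cannot be regular throughout. On $(-\infty,j_1]$ and $[j_2,\infty)$, trace alternating entries of modulus at least $\eps$, including those at $j_1$ and $j_2$, back to time $t_0-h$ by Lemma~\ref{lem:nodal}. Adding the three counts gives the inequality.
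\end{proof}

\begin{lemma}\label{lem:slide}
Let $w\ne0$ be an entire solution with $z$ finite and $w_{j+P}(t+T)=w_j(t)$, where $T\ne0$. Then $w$ is regular, and for some $L$ it has a constant strict sign on each of the regions $\pm(x-Pt/T)\ge L$. If such solutions depend continuously on a parameter in an interval, and the far left region is damped locally uniformly in the parameter, then the left sign is independent of the parameter.
\end{lemma}

\begin{proof}
The number $z$ is periodic and monotone, hence constant, so $w$ is regular. A window which contains all sign changes at one time contains them all at nearby times. Compactness of a period gives $L$. A strict sign on the line $x=Pt/T-L$ persists under small changes of the parameter, and the tail principle extends it to the left.
\end{proof}

\section{Decomposition into interfaces and plateaus}\label{sec:decomp}

We first normalize the equation. By (H0) and the comparison principle, solutions are bounded for $t\ge0$ and the states form a compact set. This set has a largest and a smallest element, and the order interval between them attracts all solutions uniformly.

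Choose a maximal totally ordered set of states containing $\alpha^\pm$. It is finite. Otherwise normalized differences of its elements would converge to a nonnegative null vector at a limiting state, contrary to (H1). Two consecutive elements are strictly ordered and have no state between them. By the Dancer--Hess theorem \cite{DH} for strongly monotone flows, they are therefore joined by a monotone $P$-periodic entire solution. By (H1) this solution leaves an unstable state and tends to a stable one. So stability alternates along the chain, and its two extreme elements are stable.

Apply an increasing $C^2$ diffeomorphism of $\R$ to each $u_j$, periodically in $j$. Prescribing its values and derivatives on the chain, we arrange that the chain consists of the constants $0,1,\dots,2m$ and that their principal eigenvectors are constant. The even integers are stable and the odd ones are unstable. There are then $\eta\in(0,\frac14)$ and $\mu>0$ such that a site is damped whenever the solutions involved are within $\eta$ of one even integer at that site and its neighbors. We keep this normalization through Section~\ref{sec:proof}, and until then all waves have their ends in the chain.

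Let $\Omega$ be the set of locally uniform limits
\[
U_j(t)=\lim u_{j+j_n}(t+t_n),\qquad t_n\to\infty,\quad j_n\in P\Z .
\]
It is a compact set of entire solutions with values in $[0,2m]$. An \emph{interface} of a solution is a point $x$ at which its interpolant is an odd integer of the chain, called the level of the interface. ``Late'' means later than a time that depends on the quantities already fixed.

\begin{proposition}\label{prop:interfaces}
At late times the interfaces of $u$ are finitely many Lipschitz curves $X_1(t)<\dots<X_N(t)$. For $U\in\Omega$ and odd $b$ the solution $U-b$ is regular, and the interfaces of $U$ are the limits of those translated curves $X_k$ which stay bounded. There are $C,\nu>0$ such that
\begin{equation}\label{eq:tails}
|u_j(t)-\beta|\le Ce^{-\nu\min(D,t)},\qquad |U_j(t)-\beta|\le Ce^{-\nu D}.
\end{equation}
Here $D$ is the distance from $j$ to the interfaces at time $t$, and $\beta$ is the nearest even integer of the chain.
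\end{proposition}

\begin{proof}
After a shift in time, $u$ is within $\eta$ of its ends for large $|j|$, uniformly on compact intervals of $t\ge0$. By Smillie's lemma $z(u(t)-b)$ is finite and eventually constant, and $u(t)-b$ is regular at late times.

We claim that $b\notin\Omega$. Consider the linearization at $b$ on sequences with $\psi_{j+P}=e^{2\pi i/k}\psi_j$. For large $k$ it has an eigenvalue with positive real part, by continuity from $\lambda(b)>0$. The real or imaginary part of an eigenvector is nonzero and has mean zero, so it changes sign. The strong unstable manifold of $b$ among $kP$-periodic sequences thus contains a solution $V$ such that $|V-b|\le\frac12$ for $t\le0$ and $V(0)-b$ changes sign. If $b$ were a limit along times $t_n$, then $z(u(t_n)-V(0))\to\infty$. But this number is at most $z(u(0)-V(-t_n))$, which is bounded. This proves the claim.

Lemma~\ref{lem:drop} now shows that $U-b$ is regular. By compactness the slopes of $u$ at its interfaces are bounded away from zero at late times. This gives the Lipschitz curves and the description of their limits.

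If $U\in\Omega$ has no interface, then by regularity neither has any limit of its translates. So $U$ stays uniformly away from the odd integers, and comparison with the connecting solutions shows that $U$ is an even constant. Hence $|u-\beta|\le\eta$ at late times outside a fixed distance from the interfaces. For large $D$ this holds on the box $|i-j|\le D/2$, $t-s\le t'\le t$, with $s$ comparable to $\min(D,t)$. For small $\nu$ the function $e^{-\mu(t'-t+s)}+2e^{-\nu(D/2-1)}\cosh\nu(i-j)$ is a supersolution there which dominates $|u-\beta|$. After decreasing $\nu$ we obtain \eqref{eq:tails}.
\end{proof}

If $N=0$ then $u$ converges exponentially to a stable state, so we assume $N\ge1$. If $U\in\Omega$ has an interface, we write $X(t)$ for its leftmost one, $\alpha$ for its left end, and $\alpha+\zeta$ for the level of $X$, where $\zeta=\pm1$. The \emph{depth} of $(x,t)$ is $X(t)-x$.

\begin{lemma}\label{lem:positive}
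For each $\ell$ there is $\kappa(\ell)>0$, independent of $U$, such that $\zeta(U_j(t)-\alpha)\ge\kappa(\ell)$ at depths in $[0,\ell]$.
\end{lemma}

\begin{proof}
Say $\zeta=1$. We first show that $U\ge\alpha$ to the left of $X$, which is clear if $\alpha=0$. Otherwise the infimum of $U$ on that region exceeds $\alpha-1$, because no element of $\Omega$ can touch this level without crossing it. Compare $U$ on the region with the connecting solution from $\alpha-1$ to $\alpha$, started at an arbitrarily early time. This gives $U\ge\alpha$. The strong maximum principle makes the inequality strict, and compactness gives $\kappa(\ell)$.
\end{proof}

\section{Uniqueness and hyperbolicity of traveling waves}\label{sec:waves}

\begin{lemma}\label{lem:unique}
Two traveling waves $\phi,\tilde\phi\in\Omega$ with the same $c$, $\alpha$ and $\zeta$ are time translates of each other.
\end{lemma}

\begin{proof}
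Suppose that $\phi(\cdot+h)-\tilde\phi\ne0$ for every $h$. These differences have finite $z$ by Lemma~\ref{lem:bound}; if the right ends differ, the far right region lies in a single nodal interval. By Lemma~\ref{lem:slide} their left sign does not depend on $h$. But \eqref{eq:tails}, Lemma~\ref{lem:positive} and the tail principle show that it is $-\zeta$ as $ch\to\infty$ and $\zeta$ as $ch\to-\infty$.
\end{proof}

For a wave with $T=P/c$, let $\mathcal M$ be the linearized flow over the time $|T|$, followed by the shift which returns the wave to its initial position.

\begin{proposition}\label{prop:waves}
For every traveling wave, $1$ is an algebraically simple isolated eigenvalue of $\mathcal M$, and there is no other spectrum on the unit circle. The set of speeds of traveling waves is countable.
\end{proposition}

\begin{proof}
Over one period all but finitely many sites are damped. So $\mathcal M$ is a compact perturbation of an operator of norm at most $e^{-\mu|T|}$, and only eigenvalues need to be considered. By Lemma~\ref{lem:bound}, bounded entire solutions of the linearized equation have bounded $z$. In particular Lemma~\ref{lem:slide} applies to $\dot\phi$.

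Suppose that a solution of the linearized equation satisfies
\begin{equation}\label{eq:jordan}
w_{j+P}(t+T)=w_j(t)+q\dot\phi_j(t).
\end{equation}
Then $w=(qt/T)\dot\phi+O(1)$. Suppose $q\ne0$, say $q/T>0$. For very negative $t$ the word of $w(t)$ is that of $-\dot\phi$, by regularity near the wave and by the tail principle away from it. For large $t$ the word of $w(t)$ contains that of $\dot\phi$, which has the same length and opposite signs. This is impossible, so $q=0$. Lemma~\ref{lem:slide}, applied to $\dot\phi\cos\theta+w\sin\theta$ for $0\le\theta\le\pi$, then shows that $w$ is a multiple of $\dot\phi$.

Next let $v\ne0$ be the real part of an eigenvector with eigenvalue $e^{i\theta}\ne1$. The words of $\mathcal M^kv$ are eventually the same. Some nontrivial nonnegative combination of these late iterates vanishes, so one of them vanishes on a left half-line. This contradicts Lemma~\ref{lem:drop}.

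Finally, suppose there are uncountably many speeds. By separability there are waves $\phi^n,\phi$ with the same ends such that $\|\phi^n(0)-\phi(0)\|\to0$ and $T\ne T_n\to T$. After small time shifts $\phi^n_i(0)=\phi_i(0)$ at a site $i$ with $\dot\phi_i(0)\ne0$. Put
\[
Z^n=\frac{\phi^n-\phi}{\|\phi^n(0)-\phi(0)\|+|T_n-T|}.
\]
Along a subsequence, $Z^n$ converges locally to a solution $w$ of \eqref{eq:jordan} with $w_i(0)=0$ and $|q|=1-\lim\|Z^n(0)\|$. Hence $q=0$ and $w=0$. The first fact implies that $\|Z^n(0)\|$ and $\|Z^n(|T|)\|$ tend to $1$. The second, together with damping outside a finite set, gives $\|Z^n(|T|)\|\le e^{-\mu|T|}+o(1)$, a contradiction.
\end{proof}

\section{Estimates across a gap}\label{sec:gap}

Let $w$ be either $w^\tau$ or $\dot u$. Its limit along a sequence defining $U\in\Omega$ is $W^\tau=U_{\cdot+P}(\cdot+\tau)-U$ or $\dot U$. We speak of a limit \emph{at $X_k$} if $j_n-X_k(t_n)$ is bounded. By \eqref{eq:tails}, at late times all undamped sites lie within a fixed distance of the interfaces. We call the sites within that distance \emph{active}. Also, for each $\eps>0$, at late times $|w|<\eps$ outside a fixed distance from the interfaces.

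Call $w$ \emph{visible} if none of its limits at an interface vanishes identically. If $w^\tau$ is not visible, then $\tau\neq0$ and $\Omega$ contains a traveling wave with speed $P/\tau$. By Proposition~\ref{prop:waves}, $w^\tau$ is visible for all but countably many $\tau$. We call these values \emph{nonresonant}.

\begin{proposition}\label{prop:regular}
Every nonzero limit of a visible $w$ is regular. For every $U\in\Omega$ and every $\tau\in\R$, the solution $W^\tau$ is zero or regular.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:bound} and~\ref{lem:drop}, a nonzero limit has bounded $z$ and is irregular at only finitely many times. Call $t$ \emph{$\delta$-bad} if some nodal interval of $w(t)$ on which $|w|\le\delta$ contains an active site. There is $\delta>0$ such that the $\delta$-bad times occupy at most a fraction $\mu/(2K+2\mu)$ of each late unit interval. Otherwise take $\delta_n\to0$ and offending intervals $[s_n,s_n+1]$ with $s_n\to\infty$, and pass to limits at all $N$ interfaces. If these limits are regular at time $t$, then $s_n+t$ is not $\delta_n$-bad for large $n$. Dominated convergence gives a contradiction.

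By Lemma~\ref{lem:nodal}(a), a nodal domain with $m(s)\le\delta e^{-K}$ at a late time $s$ decays by a factor $e^{-\mu/2}$ in every later unit of time. So for $\eps\le\delta e^{-K}$, any $\eps'>0$ and late $s$, part (b) gives
\[
z_{\eps'}(w(t))\le z_\eps(w(s))<\infty\qquad\text{for all sufficiently large }t.
\]
Hence the numbers $z_\eps(w(t))$, for all small $\eps$, converge to one finite limit as $t\to\infty$. By Lemma~\ref{lem:drop} no nonzero limit is irregular.

For arbitrary $\tau$, approximate $W^\tau$ by $W^{\tau'}$ with $\tau'$ nonresonant and use Lemmas~\ref{lem:bound} and~\ref{lem:drop} again.
\end{proof}

Put $X_0=-\infty$, $X_{N+1}=\infty$ and $G_g=X_{g+1}-X_g$ for $0\le g\le N$. All sequences of time intervals $(I_n)$ will satisfy $\inf I_n\to\infty$. The gap $g$ is \emph{open} on $(I_n)$ if $\inf_{I_n}G_g\to\infty$. A limit is taken \emph{along} $(I_n)$ if, on a subsequence, $t_n\in I_n$ and the distance from $t_n$ to the ends of $I_n$ tends to infinity.

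\begin{proposition}\label{prop:gap}
Let $w$ be visible and let the gap $g$ be open on $(I_n)$. After passing to a subsequence, $I_n$ splits into an earlier and a later part, either of which may be empty. Each part carries signs $(\sigma^-,\sigma^+)$, independent of $n$, such that:
\begin{enumerate}
\item[(a)] $\sigma^-=\sigma^+$ on the earlier part and $\sigma^-=-\sigma^+$ on the later part.
\item[(b)] There is $L$ such that every limit $W$ at $X_{g+1}$ along a part satisfies $\sigma^+W>0$ at all depths $\ge L$. Symmetrically, limits at $X_g$ have the sign $\sigma^-$ far to the right.
\end{enumerate}
If $G_g(t)\to\infty$ as $t\to\infty$, one sign $\sigma^+$ serves for all limits at $X_{g+1}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:regular} and compactness there is $\delta>0$ such that, at late times,
\begin{equation}\label{eq:big}
j\text{ active},\quad \sigma=\pm1,\quad\sigma w_j\ge0\qquad\Longrightarrow\qquad\max_{|i-j|\le1}\sigma w_i>\delta .
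\end{equation}

Consider a threshold $\eps(t)\in[\delta',\delta]$ which is either constant or equal to $\delta e^{-\mu(t-s)/2}$. Call an entry large if $|w_j|\ge\eps(t)$. At late times, large entries lie within a bounded distance of the interfaces. We claim that the $\eps(t)$-word can only lose letters, and that the same is true separately on each side of a sufficiently wide gap.

Near a given time $t_0$, only entries which are large at $t_0$ can be large. Take a maximal run of adjacent large entries of one sign at $t_0$, and let $j$ maximize $|w_j|$ in it. If $|w_j|>\eps$, this entry is large near $t_0$. If $|w_j|=\eps$, then $j$ is not active, by \eqref{eq:big}. Hence $\frac{d}{dt}|w_j|\le-\mu\eps<\dot\eps$, and the entry is large just before $t_0$. So each of the words in question is constant on some $(t_0-h,t_0]$ and can only lose letters just afterwards. This proves the claim.

In particular the $\delta$-word on the whole lattice is eventually constant. Suppose $0<g<N$. Let $n^\pm$ be the lengths of the $\delta$-words on the two sides of the gap, which are positive by \eqref{eq:big}, and let $\sigma^\pm$ be their letters adjacent to the gap. The total length is $n^-+n^+-1$ if $\sigma^-=\sigma^+$, and $n^-+n^+$ otherwise. It is constant, while $n^\pm$ cannot increase. Therefore the pair of words changes at most once during $I_n$, and at a change the signs pass from equal to opposite. This gives (a). If $g=0$ or $g=N$ there is only one word, which does not change, and we take the two signs equal.

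For (b), fix $\delta'<\delta$ and choose $T$ with $\delta e^{-\mu T/2}=\delta'$. Let $[t-T,t]$ lie in one part, with $n$ large. To the right of the gap, the $\delta'$-word at time $t$ is contained in the $\delta$-word at time $t-T$ and contains the $\delta$-word at time $t$. So all three coincide. Thus every entry of modulus at least $\delta'$ between the middle of the gap and the first entry of modulus at least $\delta$ has the sign $\sigma^+$. The depth of the latter entry is bounded independently of $\delta'$. Hence $\sigma^+W\ge0$ beyond a fixed depth, and regularity makes this strict. The last assertion follows by applying the same argument on a half-line of times.
\end{proof}

A \emph{mean speed} of $X_k$ on $(I_n)$ is a subsequential limit of $(X_k(t_n)-X_k(s_n))/(t_n-s_n)$, where $s_n,t_n\in I_n$ and $t_n-s_n\to\infty$. Let $\alpha$ be the even integer of the gap, and let $\alpha+\zeta^-$ and $\alpha+\zeta^+$ be the levels of $X_g$ and $X_{g+1}$.

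\begin{corollary}\label{cor:speed}
In Proposition~\ref{prop:gap} take $w=w^\tau$, and put $\rho^\pm=\pm\zeta^\pm\sigma^\pm$. On each part, every mean speed $c$ of $X_{g+1}$ satisfies $\rho^+(P-c\tau)\ge0$, and every mean speed $c$ of $X_g$ satisfies $\rho^-(P-c\tau)\ge0$.
\end{corollary}

\begin{proof}
Let $U$ be a limit at $X_{g+1}$ along the part. Let $d_k$ be the depth of $(j+kP,t+k\tau)$, and let $y_k$ be the value of $\zeta^+(U-\alpha)$ there. Then $|d_{k+1}-d_k|\le C_1$, and $\rho^+(y_{k+1}-y_k)>0$ whenever $d_k\ge L$.

If $\rho^+=1$, choose $j$ with $d_0\in[L-1,L)$. Throughout any run of indices with $d_k\ge L$ we have $y_k\ge\kappa(L+C_1)$, so $d_k$ is bounded above by \eqref{eq:tails}. If $\rho^+=-1$, choose $d_0$ bounded but so large that $y_0<\kappa(L+C_1)$. By induction $d_k>L+C_1$ for all $k\ge0$. In both cases
\[
\rho^+\big(kP-X(t+k\tau)+X(t)\big)\ge-C\qquad(k\ge0),
\]
with $C$ independent of $U$, $t$ and $k$. For fixed $k$ and large $n$, compactness gives the same inequality for $X_{g+1}$, with $C+1$ in place of $C$, outside a bounded distance from the ends of the part. Summing over consecutive time steps gives $k\rho^+(P-c\tau)\ge-C-1$. Now let $k\to\infty$. The assertion for $X_g$ follows by the reflection $j\mapsto-j$, which turns $W^\tau$ into a translate of $-W^{-\tau}$.
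\end{proof}

\section{The moving interfaces}\label{sec:moving}

\begin{proposition}\label{prop:moving}
Suppose that $G_{k-1}(t)\to\infty$. Then $X_k$ has exactly one mean speed $c$ on the intervals $[n,\infty)$. If $c\ne0$, all limits of $u$ at $X_k$ are time translates of one traveling wave with speed $c$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:speed}, no number $P/\tau$ with $\tau$ nonresonant lies strictly between two mean speeds. These numbers are dense, so $c$ is unique. Suppose $c\ne0$, put $T=P/c$, and say $\zeta=1$. Let $\mathcal A$ be the set of limits at $X_k$. If $\tau_1,\tau_2$ are nonresonant and $0<c\tau_1<P<c\tau_2$, then Proposition~\ref{prop:gap} and Corollary~\ref{cor:speed} give
\begin{equation}\label{eq:squeeze}
U_{j+P}(t+\tau_2)<U_j(t)<U_{j+P}(t+\tau_1)
\end{equation}
for all $U\in\mathcal A$, at depths $\ge L(\tau_1,\tau_2)$.

\emph{Step 1: $c\dot U<0$ beyond a fixed depth.} Otherwise there are $U^n\in\mathcal A$ and a site $i$ such that $c\dot U^n_i(0)\ge0$ and the depth of $(i,0)$ tends to infinity. The functions $v^n=(U^n-\alpha)/(U^n_i(0)-\alpha)$ are positive solutions of equations \eqref{eq:lin} on boxes which exhaust $\Z\times\R$. A nonnegative solution satisfies $v_j(t)\le Cv_{j'}(t')$ for $t<t'$, with $C$ depending only on $K$, $j-j'$ and $t'-t$. Iterating \eqref{eq:squeeze} produces fixed points at arbitrarily large times at which $v^n\le1$ for large $n$. So a subsequence converges to a positive entire solution $v$ of the linearization at $\alpha$.

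Letting $\tau_1,\tau_2\to T$ in the limiting form of \eqref{eq:squeeze} gives $v_{j+P}(t+T)=v_j(t)$ and $c\dot v\le0$. Then $\dot v_i(0)=0$, and hence $\dot v=0$ for $t<0$. Thus $v(t)$ is a positive $P$-periodic null vector for very negative $t$, contrary to $\lambda(\alpha)<0$.

\emph{Step 2: every $U\in\mathcal A$ is a traveling wave.} Suppose that $U$ is not. Then $W^\tau$ is regular for every $\tau$, by Proposition~\ref{prop:regular}. Fix $\tau_1,\tau_2$ as above and a large $L$. By Step 1 and \eqref{eq:squeeze}, each $(x,t)$ of depth $\ge L$ determines a unique $\tau(x,t)$ between $\tau_1$ and $\tau_2$ with $W^{\tau(x,t)}(x,t)=0$, and $\tau(x,t)$ is continuous. By regularity $W^{\tau(x,t)}(\cdot,t)$ is strictly monotone near $x$. The direction of monotonicity is locally constant in $(x,t)$, and hence constant.

Choose $(0,t_0)$ very deep. Define $t_n$ for $n\in\Z$ so that $t_{n+1}=t_n+\tau(nP,t_n)$; the backward step is possible by \eqref{eq:squeeze} and the intermediate value theorem. Then $U_{nP}(t_n)=U_0(t_0)$. The depth changes by a bounded amount at each step, so by Lemma~\ref{lem:positive} it stays as large as we wish and the construction never stops. By \eqref{eq:tails} the depth also stays bounded. The numbers $s_n=U_{nP+1}(t_n)$ satisfy
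\[
s_{n+1}-s_n=W^{\tau(nP,t_n)}_{nP+1}(t_n),
\]
so they are strictly monotone and have distinct limits $s^\pm$ as $n\to\pm\infty$.

Take subsequences along which $U_{\cdot+nP}(\cdot+t_n)\to\phi^\pm\in\mathcal A$ and $t_{n+1}-t_n\to\tau^\pm$. For $\phi^\pm$, the sequence $W^{\tau^\pm}(0)$ vanishes at the sites $0$ and $1$. So $W^{\tau^\pm}=0$ by Proposition~\ref{prop:regular}, and $\phi^\pm$ are traveling waves. Their speeds are mean speeds of $X_k$, hence equal to $c$. By Lemma~\ref{lem:unique}, $\phi^+=\phi^-(\cdot+h)$ for some $h$.

Now $\phi^-_0(h)=\phi^-_0(0)$, and both points are very deep. Since $X(t)-ct$ is $T$-periodic for $\phi^-$, the site $0$ is deep at all intermediate times, and Step 1 forces $h=0$. But then $s^+=s^-$, a contradiction.

All elements of $\mathcal A$ are therefore waves with speed $c$, and Lemma~\ref{lem:unique} completes the proof.
\end{proof}

\section{The standing interfaces}\label{sec:standing}

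\subsection{An index for standing waves}

\begin{lemma}\label{lem:hyp}
Under (H2) every standing wave $A$ is hyperbolic in $\ell^\infty$. In particular there is $r>0$ such that a solution which stays within $r$ of $A$ on a half-line of times converges to $A$ along it.
\end{lemma}

\begin{proof}
The linearization $\Lin$ is a finite rank perturbation of an operator with all sites damped, so its spectrum on $i\R$ consists of eigenvalues. Suppose $\Lin\psi=i\omega\psi$ with $\omega\ne0$. Choose $m_j>0$ with $m_ja_j^+=m_{j+1}a_{j+1}^-$, and put $Q_j=m_ja_j^+\operatorname{Im}(\psi_{j+1}\bar\psi_j)$. Then $Q_j-Q_{j-1}=\omega m_j|\psi_j|^2$.

On a damped half-line $j\ge J$, the maximum principle shows that $\psi$ is the limit of the solutions on $[J,J']$ which equal $\psi_J$ at $J$ and vanish at $J'$. Hence $\omega Q_J\le0$, and likewise $\omega Q_{-J-1}\ge0$. Summing over $|j|\le J$ gives $\psi=0$.
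\end{proof}

Consider all solutions of the recurrence $\Lin\chi=0$, bounded or not. At a damped site,
\begin{equation}\label{eq:grow}
0\le\chi_{j-1}<\chi_j\quad\Longrightarrow\quad\chi_{j+1}\ge(1+\mu/K)\chi_j .
\end{equation}
Thus at the right end one solution tends to infinity, and a limit of Dirichlet problems supplies a nonzero bounded one. The same holds at the left end. By (H2) the two solutions which are bounded at one end are independent. Hence there are solutions which tend to $\pm\infty$ at both ends, with any prescribed pair of signs. Let $\iota(A)$ be the least value of $z(\chi)$ among solutions unbounded at both ends.

The next inequalities are familiar on bounded intervals and finite chains \cite{Hen,Ang,FO}. We derive them by comparison with nearby stationary solutions.

\begin{lemma}\label{lem:index}
Assume (H2), and let $U\ne A$ be a bounded entire solution.
\begin{enumerate}
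\item[(a)] If $U(t)\to A$ in $\ell^\infty$ as $t\to-\infty$, then $z(U(t)-A)<\iota(A)$ for all $t$.
\item[(b)] If $U(t)\to A$ in $\ell^\infty$ as $t\to\infty$, then $z(U(t)-A)\ge\iota(A)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be unbounded at both ends, and let $J$ be large. Solve the stationary equation outward from $(E_0,E_1)=(A_0,A_1)-\eps(\chi_0,\chi_1)$. By the implicit function theorem this is possible as long as $|E_j-A_j|\le r_0$, for a fixed small $r_0$. As $\eps\downarrow0$ we have $(A-E)/\eps\to\chi$ on $|j|\le J$. Beyond that, \eqref{eq:grow} applies to $\pm(A-E)$. So we obtain $E$ on a finite window, with $|A-E|>r_0$ at both ends of the window. The sequence $A-E$ is regular, has $z(\chi)$ sign changes, and has the sign of $\chi$ for $|j|\ge J$. Smillie's lemma applies to $U-E$ on the window as long as $\|U-A\|<r_0$.

For (a), take $t$ very negative and $k+1$ alternating entries of $U(t)-A$. Choose $\chi$ with $z(\chi)=\iota(A)$ whose sign at $+\infty$ is opposite to the last of these entries. For small $\eps$, the sequence $U(t)-E$ has at least $k+1$ sign changes. At much earlier times it has $\iota(A)$. Thus $k<\iota(A)$, and monotonicity of $z$ covers the remaining times.

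For (b), we may assume that $z(U-A)$ is eventually finite. Take a late $t$ at which $U(t)-A$ is regular, and choose $\chi$ with the same signs as $U(t)-A$ at both ends. For large $J$ and small $\eps$, the sequence $U(t)-E$ has exactly $z(U(t)-A)$ sign changes. At much later times it has $z(\chi)\ge\iota(A)$.
\end{proof}

A \emph{slow family} is a nonempty set $\K\subset\Omega$ with the following properties. Its elements have the same ends, and their sets of interfaces are nonempty and have uniformly bounded diameter. It is invariant under time translations and shifts by $P$, and it is closed under limits in which $X(0)$ stays bounded. Finally,
\[
\sup_{U\in\K}|X(t)-X(0)|=o(t)\qquad\text{as }t\to\infty .
\]
By \eqref{eq:tails}, such limits in $\K$ are uniform in $j$. We consider the property
\begin{itemize}
\item[(R)] There are a standing wave $A\in\K$ and $r>0$ such that no other element of $\K$ stays within $r$ of $A$ for all $t\le0$.
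\end{itemize}

\begin{proposition}\label{prop:R}
Under (H2) every slow family has property (R).
\end{proposition}

\begin{proof}
\emph{Step 1: every $U\in\K$ has a stationary limit at its leftmost interface as $t\to\infty$.} Otherwise apply Sections~\ref{sec:decomp} and~\ref{sec:gap} to $U$ in place of $u$. Then $\dot U$ is visible, so all these limits $V$ satisfy $\sigma\zeta\dot V>0$ at depths $\ge L$, for one sign $\sigma$. By compactness this holds uniformly on bounded ranges of depth.

Suppose $\sigma=1$, and follow a site whose initial depth lies in $[L+1,L+2)$. As long as its depth is at least $L$, the value $\zeta(V_j-\alpha)$ increases. By \eqref{eq:tails} the depth then stays bounded, so the rate of increase is bounded below. Hence the depth reaches $L$ within a bounded time. Repeating this shows that $X$ moves at a linear rate, which is impossible in $\K$. If $\sigma=-1$, follow the site backward in time.

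\emph{Step 2.} Choose a standing wave $A\in\K$ with least $\iota(A)$. If (R) fails, Lemma~\ref{lem:hyp} gives $U\in\K$, $U\ne A$, which tends to $A$ as $t\to-\infty$. By Step 1 there are $t_n\to\infty$ and translates $B^n$ of a standing wave $B\in\K$ with $\|U(t_n)-B^n\|\to0$. We claim that for large $n$
\begin{equation}\label{eq:link}
z(U(t)-B^n)<\iota(A)\qquad\text{for all }t.
\end{equation}
If $B^n=A$ this is Lemma~\ref{lem:index}(a). Otherwise $B^n-A$ is a nonzero stationary solution of an equation \eqref{eq:lin}. It is therefore regular, and it tends to zero at both ends.

The heights of its nodal intervals are bounded below, uniformly in $n$. Indeed, the maximum over a nodal interval cannot be attained at a damped site, so a small maximum is attained near an interface of $A$ or of $B^n$. If such maxima tended to zero, the recurrence would make the neighboring entries tend to zero too. Two consecutive entries determine a stationary solution, so the limits of $A$ and $B^n$ centered at these sites would coincide. For bounded translations this contradicts $B^n\ne A$. For unbounded ones, one limit is constant while the other has an interface.

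Consequently $z(B^n-A)\le z(U(t_n)-A)<\iota(A)$ for large $n$. Regularity and the tail principle give $z(U(t)-B^n)=z(A-B^n)$ for very negative $t$. This proves \eqref{eq:link}.

Fix a small $r>0$, and let $s_n$ be the last time before $t_n$ at which $\|U(s_n)-B^n\|=r$. It exists because $U\ne A$, $U(-\infty)=A$ and $B$ is isolated. Also $t_n-s_n\to\infty$. Translating by $s_n$ and undoing the shifts, we obtain a limit $V\ne B$ which tends to $B$ as $t\to\infty$. By Lemma~\ref{lem:index}(b) and \eqref{eq:link}, $\iota(B)\le z(V(0)-B)<\iota(A)$. This contradicts the choice of $A$.
\end{proof}

We use (R) through the following \emph{trapping argument}. Suppose that a block of consecutive interfaces has bounded diameter on $(I_n)$, and that the two gaps which bound it are open. Suppose that $u$ tends to $A$ at this block along $(j_n,t_n)$, where $A$ is as in (R). Shrink $r$ and choose $J$ so that closeness to $A$ within $r$ on $|j|\le J$ keeps the interfaces within distance $1$ of those of $A$ and, for elements of $\K$, implies closeness within $r$ on all of $\Z$. This is possible by regularity and \eqref{eq:tails}.

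If $\max_{|j|\le J}|u_{j+j_n}-A_j|$ first reaches $r$ at times $s_n>t_n$, then $s_n-t_n\to\infty$. A limit along $(j_n,s_n)$ differs from $A$ and stays within $r$ of it on the window for $t\le0$. By (R), that limit cannot belong to $\K$.

\subsection{Interfaces do not creep}

We say that $X_k$ \emph{creeps} on a sequence of compact intervals $(I_n)$ if its oscillation on $I_n$ tends to infinity and $0$ is its only mean speed.

\begin{proposition}\label{prop:creep}
If every slow family has property (R), then no interface creeps.
\end{proposition}

\begin{proof}
Suppose otherwise. Choose a creeping $X_k$ and $(I_n)$ with as many open gaps as possible and, subject to that, with as many gaps as possible which are bounded on $(I_n)$. Passing to subsequences or subintervals preserves both kinds of gap. Consider the maximal block of interfaces joined to $X_k$ by bounded gaps. All of them creep.

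Suppose that both gaps which bound the block are open. Let $\K$ consist of the limits at $X_k$ along $(I_n)$ for which the oscillation of $X_k$ on $I_n\cap[t_n,\infty)$ tends to infinity. This is a slow family; closedness follows by a diagonal argument. In the trapping argument the times $s_n$ exist, and $X_k$ moves by a bounded amount on $[t_n,s_n]$. So the limit along $s_n$ does belong to $\K$, a contradiction.

After a reflection we may therefore assume that the block ends with $X_g$, and that the gap $g$ is neither open nor bounded. By the first maximality condition,
\begin{equation}\label{eq:max}
\text{no interface creeps on subintervals of the $I_n$ on which the gap $g$ is open.}
\end{equation}
Hence there is $\ell$ such that, for large $n$, $X_g$ oscillates by at most $\ell$ on every subinterval where $G_g\ge\ell$. So $X_g$ still creeps between the first and last times in $I_n$ at which $G_g\le\ell$. By the second maximality condition $G_g$ is unbounded there.

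Along a subsequence we thus find intervals on which $G_g\ge\ell$, with equality at both ends, and on which $\max G_g\to\infty$. During such an excursion $X_g$ is essentially at rest, while $X_{g+1}$ moves a distance $H_n\to\infty$ to the right and returns. Let $J_n$ be the maximal interval around a time of greatest displacement on which the displacement is at least $H_n/2$. Divide it at that time into an outward trip $O_n$ and a return trip $R_n$. The gap $g$ is open on $(J_n)$.

The curve $X_{g+1}$ has no negative mean speed $c$ on $(O_n)$. Otherwise choose a nonresonant $\tau$ with $c<P/\tau<0$, and apply Corollary~\ref{cor:speed} on $(O_n)$. One of the two parts has a mean speed $\le c$, so all its mean speeds are at most $P/\tau$, and the net displacement over it is negative. But this part is an initial or a final segment of $O_n$, and $X_{g+1}$ is smallest at the start of $O_n$ and largest at its end.

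By \eqref{eq:max}, $X_{g+1}$ therefore has a mean speed $c_{\rm out}>0$ on $(O_n)$. In the same way, along a further subsequence, it has a mean speed $c_{\rm in}<0$ on $(R_n)$.

Now apply Corollary~\ref{cor:speed} on $(J_n)$, with a nonresonant $\tau$ such that $c_{\rm in}<P/\tau<c_{\rm out}$. There are mean speeds on both sides of $P/\tau$, so both parts are long, and the earlier part is the one with a mean speed above $P/\tau$. On that part $\rho^+=-\operatorname{sign}\tau$. Moreover $\rho^-=1$, because $X_g$ has mean speed zero. Since $\sigma^-=\sigma^+$ on the earlier part,
\[
\zeta^-\zeta^+=-\rho^-\rho^+=\operatorname{sign}\tau .
\]
The left side is fixed, while $\tau$ may be taken of either sign. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Apply Proposition~\ref{prop:moving} to $X_1$. If its speed is nonzero, its limits are the translates of a wave $\phi$ with, say, $k$ interfaces. Then $X_1,\dots,X_k$ stay a bounded distance apart and $G_k\to\infty$, since otherwise some limit would have a different number of interfaces. So the proposition applies to $X_{k+1}$, and we continue.

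Either this exhausts the interfaces, or it stops at some $X_p$ with speed zero. In the second case we proceed from the right in the same way, and stop at some $X_q$ with speed zero and $q\ge p$. We call $X_p,\dots,X_q$ the core. It lies in a region $|x|=o(t)$. The speeds of the waves are ordered because the interfaces are.

For each wave $\phi$ and each integer $l$, choose $\theta_l$ so that $u(l)-\phi(\theta_l)\to0$ near the corresponding interfaces. Then also $u(l+s)-\phi(\theta_l+s)\to0$ there, uniformly for $s\in[0,1]$. The orbit of $\phi$ is injective and its position tends to infinity with $|t|$, so $\theta_{l+1}-\theta_l\to1$. Smooth interpolation of $\theta_l-l$ gives the phase $\gamma$. Together with \eqref{eq:tails} this proves (i). At each site at most one of the separated waves is far from its ends, so the conclusion is unchanged when we undo the normalization.

Assume (H2). By Propositions~\ref{prop:R} and~\ref{prop:creep}, the curves $X_p$ and $X_q$ are bounded. The limits at $X_p$ form a slow family $\K$. Let $A$ be given by (R), translated so that $u(t_n)\to A$ locally for some $t_n\to\infty$. The trapping argument shows that $u$ eventually stays within $r$ of $A$ on the window. By (R), every limit without a spatial shift then equals $A$. This gives (ii). If there is no core, $A$ is the stable state between the waves moving left and those moving right.

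For (iii), cut the lattice along rays $j=c't$ whose slopes separate the numbers $c_1,\dots,c_n,0$. Near these rays $u$ is exponentially close to a stable state, by \eqref{eq:tails}. Extend each piece by these states, using a smooth cutoff. The result $v$ solves \eqref{eq:LDE} up to an error $O(e^{-\nu't})$ in $\ell^\infty$, and it approaches either $A$ or the orbit of one wave.

Sample $v$ at integer times in the first case. In the second, sample it at its successive passages through the shifts of a section transverse to the wave, and undo the shifts. The deviations $x_l$ from the wave tend to zero and satisfy
\[
x_{l+1}=\Pi(x_l)+O(e^{-\nu''l}),\qquad \Pi(0)=0,
\]
where $\Pi$ is $C^1$. The operator $D\Pi(0)$ is hyperbolic, by Lemma~\ref{lem:hyp} or Proposition~\ref{prop:waves}. The Lyapunov--Perron equation for $(x_l)$ is a contraction both on small bounded sequences and in a norm with a small exponential weight. Hence $x_l$ decays exponentially. The times between passages then differ from $P/|c_i|$ by exponentially small amounts, so the phase converges exponentially. This proves (iii).
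\end{proof}

\section{Proofs of Theorem~\ref{thm:nagumo} and Proposition~\ref{prop:generic}}\label{sec:further}

\begin{proof}[Proof of Theorem~\ref{thm:nagumo}]
Put $f(s)=s(1-s)(s-a)$. Hypotheses (H0) and (H1) hold, and $u$ is admissible with $\alpha^\pm=0$. The proof of Theorem~\ref{thm:main}(ii) used (H2) only through (R), which we now obtain differently.

\emph{Step 1: standing waves with equal ends are isolated.} The idea is that of Ushiki \cite{Ush}. The stationary equation defines the automorphism $(x,y)\mapsto(y,2y-x-f(y)/d)$ of $\C^2$, and a stable state is a saddle. Its unstable and stable manifolds have injective, entire, immersive Poincar\'e parametrizations $p$ and $q$, with $p(0)=q(0)$ and with $p'(0),q'(0)$ independent. A non-isolated standing wave would produce an irreducible curve in the closed analytic set $\{(\xi,\xi'):p(\xi)=q(\xi')\}$.

Both projections of this curve are injective. So it is the graph of an injective holomorphic function $h$ on a domain in $\C$, and $|h|\to\infty$ at finite boundary points. By Rad\'o's theorem, a continuous function which is holomorphic off its zero set is holomorphic. Applied to $1/h$, extended by zero, this shows that $h$ is meromorphic on $\C$. Being injective, it is a M\"obius map. If $h(\infty)$ is finite, then $p=q\circ h$ is bounded. Otherwise $h$ is linear and $p'(0)$ is parallel to $q'(0)$. Both are impossible.

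\emph{Step 2: slow families with equal ends $(\alpha,\alpha)$ have property (R).} By \eqref{eq:tails}, the energy
\[
\mathcal E(U)=\sum_j\Big(\frac d2(U_{j+1}-U_j)^2-\int_\alpha^{U_j}f\Big)
\]
is continuous on the family. It is shift invariant and strictly decreasing along nonstationary solutions. Hence its minimum is attained at a standing wave $A$. By Step 1, an element which stays close to $A$ for $t\le0$ tends to $A$ as $t\to-\infty$. Its energy is then at most the minimum, so it equals $A$. The energy also shows that $\Omega$ contains no traveling wave with equal ends.

There is a monotone front $\Phi$ with ends $(0,1)$, which is either traveling or standing \cite{Zin92,MalP}. If it travels, every solution with values in $[0,1]$ and $\limsup_{j\to-\infty}u_j(0)<a<\liminf_{j\to\infty}u_j(0)$ converges uniformly to one of its translates \cite{Zin91,MZ,CGW}.

\emph{Step 3: the front travels.} Then every slow family has equal ends, so \eqref{eq:res} holds. Every traveling wave in $\Omega$ is a translate of $\Phi$ or of its reflection. Since ends must match, at most one wave moves in each direction. If there is none, $u$ converges to $A$. If there is one, the state $1$ invades $0$, and one end of $A$ is $1$. Comparison with front-like data below $A$ gives $A\equiv1$, so both fronts are present. This $A$ is hyperbolic, and the proof of (iii) applies.

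\emph{Step 4: the front stands.} It suffices to show that the interfaces are bounded, because Step 2 and the trapping argument then give convergence. We bound $X_1$ from below with a supersolution in the manner of \cite{FM}; reflection bounds $X_N$ from above. Let $\lambda$ be the top of the spectrum of $\Lin=d\Delta+f'(\Phi)$.

If $\lambda<0$, the sequence $\psi=-\Lin^{-1}1$ is bounded above and below by positive constants, and $\bar u=\Phi+s\psi$ is a supersolution for small $s>0$.

If $\lambda\ge0$, let $\psi>0$ be the decaying eigenvector. Since $f$ is convex near $0$, the positive sequence $\Psi_j=\Phi_{j+1}-\Phi_j$ satisfies $\Lin\Psi\le0$ far to the left. The maximum principle and the stationary equation give $\psi\le C\Psi\le C'\Phi$ there, and so $\psi\le C''\Phi$ everywhere. Put
\[
\bar u=\Phi-s(t)\psi+q_0e^{-\mu t},\qquad 0<\mu<\min(|f'(0)|,|f'(1)|).
\]
If $s$ is small and $q_0e^{-\mu t}\le s^2$, then Taylor's formula gives
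\[
\dot{\bar u}-d\Delta\bar u-f(\bar u)\ge(-\dot s-C_0s^2)\psi .
\]
Here we used that $f'\le-\mu$ at the relevant values outside a fixed finite set of sites, and that $\psi$ is bounded below on this set. Take $s=1/(C_0(t+t_1))$ with $t_1$ so large that $s\psi\le\Phi$, and then take $q_0>0$ small.

In both cases $\inf\bar u(0)>0$ and $\liminf_{j\to\infty}\bar u_j(0)>1$. So at a late time $u$ lies below a translate of $\bar u(0)$. Far to the left $\bar u<a$ for all $t\ge0$, which bounds $X_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Small perturbations preserve (H0), and all states and standing waves take values in $(-M+1,M-1)$. Hypothesis (H1) is open by compactness. It is dense by Sard's theorem, on adding small constants to the $F_j$ on this range. Near a point where (H1) holds, the stable states are finite in number and depend on $G$ in a $C^1$ way.

Fix two of them, and let $A^0(G)$ equal the first for $j<0$ and the second for $j\ge0$. The map $(v,G)\mapsto(F+G)(A^0(G)+v)$, with $v\in c_0$, is $C^1$ into $c_0$. Its derivative in $v$ is Fredholm of index zero. Bounded null vectors decay and span at most one dimension. By the Sard--Smale transversality theorem, it suffices to find, for each standing wave $A$ and adjoint null vector $\pi\ne0$, a perturbation $\hat G$ which vanishes near the ends of $A$ and satisfies $\sum_j\pi_j\hat G_j(A_{j-1},A_j,A_{j+1})\ne0$. Such an $A$ is not a state. Its triples within one residue class are then distinct and isolated, so a bump near one triple with $\pi_j\ne0$ will do.

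In the class $d\Delta u+f(u)$ the linearization is symmetric, the tails of $A$ are strictly monotone, and $\pi$ does not vanish in the tails. If some far tail value of $A$ is taken only once, a bump near that value works. Otherwise the two tails consist of the same values, so that $A_j=A_{k-j}$ for some $k$ and all $j$. Thus, generically, all nonsymmetric standing waves are nondegenerate.

The same argument within symmetric sequences shows that generically there is no even null vector. The pairs $(A,g)$ with $A$ symmetric and no even null vector are covered by countably many $C^1$ branches over open sets of $g$. On each branch, the set where there is an odd null vector $\pi$ is closed. It also has empty interior. To see this, perturb by a function $\hat g$ supported near one far tail value $A_j$, with $\hat g(A_j)=0$ and $\hat g'(A_j)=1$. This leaves $A$ stationary and moves the simple eigenvalue $0$ at the rate $2\pi_j^2/\sum_i\pi_i^2\ne0$. Baire's theorem completes the proof.
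\end{proof}

\end{document}
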